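\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{cor}[thm]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{\sc Definition}
\newtheorem{say}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\co}{{\mathcal O}}
\newcommand{\mfu}{{\mathfrak U}}
\newcommand{\Kb}{{\overline K}}
\newcommand{\mm}{\mu_{\max}}
\newcommand{\Lm}{L_{\max}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title[Tensor products of Hitchin pairs]{Tensor products of Hitchin pairs of arbitrary rank in positive characteristic}
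\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a tensor product theorem for Hitchin pairs in characteristic $p$ with no bound on the ranks. Only one factor has to stay semistable under Frobenius, and the rank bound is replaced by a condition on the Jordan forms of the Higgs fields. For fields with divided powers that condition disappears too, and we obtain a Tannakian category containing the uniformizing Hitchin pair. None of the hypotheses can be dropped. We also show that the correspondence between Higgs bundles and connections has no Tannakian form in characteristic $p$, and that every ample bundle on a curve is a quotient of a representation of Nori's fundamental group scheme.
\end{abstract}

\maketitle
\small\tableofcontents\normalsize

\section{Introduction}

Let $X$ be a smooth projective curve of genus $g$ over an algebraically closed field $k$. Over $\mathbb C$, the theory of Hitchin and Simpson \cite{S} shows that semistable Hitchin pairs are closed under tensor products. Those of degree $0$ form a Tannakian category, equivalent to the category of bundles with connection. In characteristic $p$ the tensor product theorem already fails when the Higgs fields are zero \cite{G}.

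There are two known ways to repair it. Ramanan and Ramanathan \cite{RR} treat bundles without Higgs fields, and assume that \emph{both} factors are strongly semistable, that is, semistable after every Frobenius pull-back. The other way is to bound the ranks by
\[
\rk V+\rk W<p+2 .
\]
This is due to Ilangovan, Mehta and Parameswaran \cite{IMP} for bundles and to Balaji and Parameswaran \cite{BP} for Hitchin pairs. See \cite{D,BDP} for the related theory of complete reducibility, and \cite[\S1.1]{CY} for a recent summary. For Hitchin pairs, it is suggested in the introduction of \cite{BP} that strong semistability has nothing to add.

Our aim is to find what is true for Hitchin pairs of arbitrary rank. We pull the Higgs field back by the Frobenius $F$ together with its coefficient bundle, and put
\[
\Lm(V,\theta)=\sup_{e\ge0}\ p^{-e}\,\mm(F^{e*}V,F^{e*}\theta).
\]
For $\theta=0$ this is Langer's invariant $\Lm(V)$ \cite{L}. We call the pair \emph{strongly semistable} if $\Lm(V,\theta)=\mu(V)$. The bundle underlying such a pair may be very unstable. The \emph{level} $\ell(\theta)$ is one less than the size of the largest Jordan block of $\theta$ at the generic point (Definition \ref{level}).

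\begin{thm}[see \ref{proofA}]\label{A}
Let $(V,\theta)$ and $(W,\varphi)$ be Hitchin pairs of any ranks and degrees in characteristic $p>0$. Put $\psi=\theta\otimes1+1\otimes\varphi$.
\begin{enumerate}
\item One always has $\mm(V\otimes W,\psi)\le \Lm(V)+\mm(W,\varphi)$.
\item Suppose that at least one of $\theta,\varphi$ is nilpotent, and that $\ell(\theta)+\ell(\varphi)<p$ or $\ell(\theta)\ell(\varphi)=0$. Then
\[
\mm(V\otimes W,\psi)\le \Lm(V,\theta)+\mm(W,\varphi).
\]
In particular, if $(V,\theta)$ is strongly semistable and $(W,\varphi)$ is semistable, their tensor product is semistable.
\end{enumerate}
\end{thm}

No Frobenius hypothesis is made on $W$. So even for $\theta=\varphi=0$ the statement is stronger than the tensor product theorem of \cite{RR}. For a system of Hodge bundles the level is at most the length of the Hodge grading, whatever the Hodge numbers are. Examples \ref{ex1} and \ref{ex2} show that both conditions on the fields in (2) are needed. The next theorem shows that the Frobenius hypothesis on $V$ is exactly the right one.

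\begin{thm}[see \ref{proofB}]\label{B}
Let $g\ge2$ and let $(V,\theta)$ be a Hitchin pair.
\begin{enumerate}
\item $\Lm(V,\theta)$ is the supremum of $\mm(V\otimes W,\theta\otimes1)-\mu(W)$ over all semistable bundles $W$. Thus $(V,\theta)$ has semistable product with every semistable bundle if and only if it is strongly semistable.
\item $(V,\theta)$ has semistable product with every semistable Hitchin pair if and only if the bundle $V$ is strongly semistable.
\end{enumerate}
\end{thm}

We then turn to the Tannakian consequences. Divided power Hitchin pairs are defined in \ref{pd}. They include all Hitchin pairs that are nilpotent of order at most $p$.

\begin{thm}[Theorems \ref{pdthm} and \ref{nogo}]\label{C}\
\begin{enumerate}
\item For divided power Hitchin pairs, the inequality of Theorem \ref{A}(2) holds with no condition on $p$, the ranks or the levels. The strongly semistable ones of degree $0$ form a neutral Tannakian category.
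\item Let $g\ge2$. Consider Higgs bundles of degree $0$ on $X$ all of whose tensor powers are semistable. Their category is not tensor equivalent to the corresponding category of connections on any curve.
\end{enumerate}
\end{thm}

Finally, for bundles, the Frobenius slopes in Theorem \ref{A} can be read off from the Tannakian category. Recall that a bundle is \emph{numerically flat} if it is strongly semistable of degree $0$, and that $W$ is nef exactly when $\Lm(W^*)\le0$.

\begin{thm}[see \ref{proofD}]\label{Dthm}
A vector bundle on $X$ is nef if and only if it is a quotient of a numerically flat bundle. Every ample bundle is a quotient of an essentially finite bundle, and so becomes globally generated on a torsor under a finite group scheme.
\end{thm}

Biswas and Parameswaran \cite{BiP} characterized the bundles that become globally generated on an arbitrary finite cover. The point here is that a torsor suffices.

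The principle behind Theorem \ref{A} is as follows. The method of \cite{RR,IMP,BP} attaches to a subbundle $S\subset V\otimes W$ its Kempf filtration for $GL(V)\times GL(W)$. This filtration is only defined over an inseparable extension of $k(X)$, which is why one either bounds the ranks or controls both factors under Frobenius. We use the two groups one after the other. The instability of $S$ for $GL(W)$ alone is a linear problem, and its solution is defined over $k(X)$ in every characteristic. On each graded piece, the invariants of $SL(W)$ then eliminate $W$ up to its determinant. Kempf's theorem, and with it Frobenius, is applied only afterwards, and only to $V$.

The ingredients have precedents. Semistability of a subspace of $V\otimes W$ with respect to one factor is used by Bost and Chen \cite{BC}. The filtration of Section 3 is a Harder--Narasimhan filtration of quiver type, for which descent is known \cite{HS}; we give the proof, since we need more than descent. Divided power Higgs fields appear in the work of Ogus and Vologodsky \cite{OV}. Cuspidal curves, which we use in Section 7, were brought into the study of Nori's group scheme by Mehta and Subramanian \cite{MS}.

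Theorem \ref{A} does not contain the theorem of \cite{BP}, which needs no Frobenius hypothesis when the ranks are small. We claim nothing about polystability.

The paper is arranged as follows. Section 2 has the definitions and a lemma on integrating Higgs fields. Section 3 constructs the filtration of $W$. Section 4 recalls the results on instability that we use and proves the main theorem. Section 5 shows that its hypotheses are needed. Section 6 treats Tannakian categories, and Section 7 proves Theorem \ref{Dthm}. The closing remark covers varieties of higher dimension.

\section{Hitchin pairs and Frobenius}

\begin{say}{\bf Notation.}
Throughout, $k$ has characteristic $p>0$ and $F$ is the absolute Frobenius of $X$. Put $K=k(X)$, fix an algebraic closure $\Kb$, and let $K_e=K^{1/p^e}\subset\Kb$. For a bundle $V$ we write $V_K$, $V_{K_e}$, $V_\Kb$ for its generic fibre over these fields. Subbundles of $F^{e*}V$ correspond to subspaces of $V_{K_e}$.

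Fix a vector bundle $\mfu$. As in \cite{BP}, a \emph{Hitchin pair} is a vector bundle $V$ with a linear map $\theta:V\to V\otimes\mfu$ such that $\theta\wedge\theta=0$. When $\mfu=\Omega_X$ we speak of a \emph{Higgs bundle}. Each $u\in\mfu^*_\Kb$ gives an endomorphism $\theta_u$ of $V_\Kb$. We write $\mm(V,\theta)$ for the largest slope of a nonzero $\theta$-stable subbundle. The pair is \emph{semistable} if this is $\mu(V)$.

The pair $(F^{e*}V,F^{e*}\theta)$ has coefficients in $F^{e*}\mfu$. Its stable subbundles correspond to the subspaces of $V_{K_e}$ that are preserved, over $\Kb$, by all $\theta_u$. The pair $(V,\theta)$ is strongly semistable exactly when all these pull-backs are semistable.
\end{say}

\begin{defn}\label{level}
The \emph{level} $\ell(\theta)$ is the least $a\ge0$ such that all Jordan blocks of all $\theta_u$ have size at most $a+1$. The field $\theta$ is \emph{nilpotent} if all $\theta_u$ are nilpotent.
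\end{defn}

\begin{ex}\label{regular}
Suppose that $\theta_u$ is a single nilpotent Jordan block for some $u\in\mfu_K^*$. Its invariant subspaces are the kernels of its powers, and these are defined over $K$. So such a pair is strongly semistable as soon as it is semistable. For $g\ge2$ this applies to the uniformizing Higgs bundle $\Omega_X^{1/2}\oplus\Omega_X^{-1/2}$.
\end{ex}

\begin{say}{\bf The stabilizer of a subspace.}
For a subspace $S\subset V_\Kb\otimes W_\Kb$ put
\[
\Gamma_S=\{(g_1,g_2)\in GL(V_\Kb)\times GL(W_\Kb)\ :\ (g_1\otimes g_2)S=S\}.
\]
This is an abstract group, acting on $V_\Kb$ and on $W_\Kb$.
\end{say}

\begin{lem}\label{integrate}
Let $\theta,\varphi$ satisfy the hypotheses of Theorem \ref{A}(2), and let $S$ be stable under all $\psi_u$. Then every $\Gamma_S$-stable subspace of $V_\Kb$ is stable under all $\theta_u$.
\end{lem}

\begin{proof}
Fix $u$ and write the Jordan decompositions $\theta_u=x_s+x_n$ and $\varphi_u=y_s+y_n$. The semisimple and nilpotent parts of $\psi_u$ are
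\[
z_s=x_s\otimes1+1\otimes y_s,\qquad z_n=x_n\otimes1+1\otimes y_n,
\]
and both preserve $S$. Let $V'\subset V_\Kb$ be $\Gamma_S$-stable.

If $x_s\ne0$, then $y_s=0$ by hypothesis. So $(1+tx_s,1)\in\Gamma_S$ for almost all $t\in\Kb$, and $x_s$ preserves $V'$.

It remains to treat $x_n\neq 0$. If $y_n=0$ we use $(1+tx_n,1)$ in the same way. Otherwise $\ell(\theta)+\ell(\varphi)<p$, so $x_n^i\otimes y_n^j=0$ for $i+j\ge p$. With $\exp(z)=\sum_{i<p}z^i/i!$ it follows that
\[
\exp(tz_n)=\exp(tx_n)\otimes\exp(ty_n).
\]
The left side preserves $S$. Hence $\exp(tx_n)$ preserves $V'$ for all $t$, and so does the coefficient of $t$, which is $x_n$.
\end{proof}

\section{The density filtration}

\begin{say}{\bf Construction.}
Let $S\subset V_K\otimes W_K$ be a $K$-subspace. For a subspace $A\subset W_\Kb$ put
\[
d(A)=\dim\big(S_\Kb\cap(V_\Kb\otimes A)\big).
\]
Then $d(A)+d(B)\le d(A\cap B)+d(A+B)$. Let $\sigma_1$ be the largest value of $d(A)/\dim A$ for $A\ne0$. The subspaces with $d(A)=\sigma_1\dim A$ are closed under sums. So there is a largest one, which we call $W_1$.

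Let $\overline S$ be the image of $S_\Kb$ in $V_\Kb\otimes(W_\Kb/W_1)$. For $A\supset W_1$ we have
\begin{equation}\label{quot}
\dim\big(\overline S\cap(V_\Kb\otimes A/W_1)\big)=d(A)-d(W_1).
\end{equation}
This is less than $\sigma_1\dim(A/W_1)$ unless $A=W_1$. Repeating the construction with $\overline S$ gives a filtration and numbers
\[
0=W_0\subset W_1\subset\dots\subset W_m=W_\Kb,\qquad\sigma_1>\dots>\sigma_m\ge0.
\]
We call it the \emph{density filtration} of $S$. Put $W^j=W_j/W_{j-1}$, and let $S^j\subset V_\Kb\otimes W^j$ be the graded pieces of $S_\Kb$. Then $\dim S^j=\sigma_j\dim W^j$, and
\begin{equation}\label{balanced}
\dim\big(S^j\cap(V_\Kb\otimes A)\big)\le\sigma_j\dim A\qquad\text{for all }A\subset W^j.
\end{equation}
\end{say}

\begin{lem}\label{rigid}
Let $\delta:W_1\to W_\Kb/W_1$ be a linear map with $(1\otimes\delta)(S^1)\subset\overline S$. Then $\delta=0$.
\end{lem}

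\begin{proof}
Let $A/W_1$ be the image of $\delta$. The kernel of $1\otimes\delta$ on $S^1$ has dimension $d(\ker\delta)\le\sigma_1\dim\ker\delta$. So $(1\otimes\delta)(S^1)$ has dimension at least $\sigma_1\dim(A/W_1)$. It lies in the space on the left of \eqref{quot}. Hence $A=W_1$.
\end{proof}

\begin{prop}\label{density}
The density filtration has the following properties.
\begin{enumerate}
\item It is stable under $\Gamma_S$.
\item It is defined over $K$.
\item If $S$ is stable under $\theta\otimes1+1\otimes\varphi$, then each $W_j$ is stable under $\varphi$. The same holds for connections in place of Higgs fields.
\end{enumerate}
\end{prop}

\begin{proof}
By induction on $m$ it suffices to treat $W_1$.

(1) For $(g_1,g_2)\in\Gamma_S$ we have $d(g_2A)=d(A)$ for all $A$.

(2) The space $W_1$ is stable under $\mathrm{Aut}(\Kb/K)$, so it is defined over some $K_e$. Take $e$ minimal, and suppose $e\ge1$. Let $\partial$ be a derivation of $K_e$ with kernel $K_{e-1}$. It acts on the coefficients of $V_{K_e}$, of $W_{K_e}$ and of their tensor product, and it preserves $S_{K_e}$. The map
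\[
\delta(w)=\partial w \bmod W_1,\qquad w\in W_1,
\]
is $K_e$-linear.

Write an element of $S_{K_e}\cap(V_{K_e}\otimes W_1)$ as $x=\sum v_i\otimes w_i$, with $(v_i)$ a basis of $V_K$ and $w_i\in W_1$. Then $\partial x=\sum v_i\otimes\partial w_i$ lies in $S_{K_e}$. Its class modulo $V\otimes W_1$ is $(1\otimes\delta)x$. By Lemma \ref{rigid}, $\delta=0$. So $\partial$ preserves $W_1$, and therefore kills the entries of its reduced echelon basis. Thus $W_1$ is defined over $K_{e-1}$, a contradiction.

(3) Put $\delta(w)=\varphi_u w\bmod W_1$. The operator $\theta_u\otimes1$ preserves $V\otimes W_1$. So for $x\in S^1$ the class of $\psi_ux$ modulo $V\otimes W_1$ is $(1\otimes\delta)x$, and Lemma \ref{rigid} applies. For connections, work over $K$ by (2). The map $w\mapsto\nabla_uw\bmod W_1$ is again linear, and the argument is the same.
\end{proof}

\section{Instability and the main theorem}

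\begin{say}\label{kempf}{\bf The results of Kempf and Ramanan--Ramanathan.}
Identify the rational characters and cocharacters of the diagonal torus of $GL_r$ with $\mathbb Q^r$, with its usual inner product. Let $R$ be a finite dimensional $GL_r$-module over $k$. We say that $R$ \emph{has degree} $n>0$ if all its weights have nonnegative entries with sum $n$. Every nonzero $v\in R\otimes\Kb$ is then unstable for $GL_r$.

We use the following facts (\cite[\S3]{Ke}, \cite[Proposition 1.12]{RR}, \cite[\S12]{Ki}; they are summarized in \cite[\S5]{BP}). There is a flag in $\Kb^r$ that depends only on the line $\Kb v$. Its formation commutes with $GL_r(\Kb)$ and with $\mathrm{Aut}(\Kb/k)$. It comes with a point $\lambda$ in the convex hull of the weights of $R$, whose entries are $\lambda_1>\dots>\lambda_l$ on the successive quotients of the flag.

Choose a basis adapted to the flag, let $P$ be the stabilizer of the flag, and put $c=(\lambda,\lambda)$. Let $R^{\ge c}$ and $R^{>c}$ be the sums of the weight spaces $R_\chi$ with $(\chi,\lambda)\ge c$ and $(\chi,\lambda)>c$. Then:
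\begin{enumerate}
\item[(a)] $v$ lies in $R^{\ge c}\otimes\Kb$;
\item[(b)] there is a homogeneous polynomial $f$ on $R^{\ge c}/R^{>c}$, of some degree $h>0$, which does not vanish at the class of $v$, such that $h\lambda$ is integral and $f(\gamma x)=(h\lambda)(\gamma)f(x)$ for $\gamma\in P$.
\end{enumerate}
Semi-invariants commute with field extension, so $f$ can be taken over $k$.
\end{say}

\begin{lem}\label{line}
Let $V$ have rank $r$, let $R$ have degree $n>0$, and let $M\to R(V)$ be a nonzero map from a line bundle to the associated bundle. There are $e\ge0$ and a nonzero subbundle $V'\subset F^{e*}V$ with
\[
\deg M\le n\,p^{-e}\mu(V'),
\]
such that $V'_\Kb$ is preserved by every element of $GL(V_\Kb)$ preserving the line $M_\Kb$.
\end{lem}

\begin{proof}
The flag attached to $M_\Kb$ has this invariance property. It is also stable under $\mathrm{Aut}(\Kb/K)$, so it is defined over some $K_e$. It therefore gives subbundles $V_1\subset\dots\subset V_l=F^{e*}V$, that is, a reduction of $F^{e*}V$ to $P$.

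By (a), $F^{e*}M$ maps into the subbundle associated to the $P$-module $R^{\ge c}$. By (b) we obtain a nonzero map
\[
(F^{e*}M)^{\otimes h}\longrightarrow\bigotimes_i\det(V_i/V_{i-1})^{\otimes h\lambda_i}.
\]
Put $\lambda_{l+1}=0$. Comparing degrees gives
\[
p^e\deg M\le\sum_i(\lambda_i-\lambda_{i+1})\deg V_i .
\]
Since $\lambda$ is a convex combination of weights of $R$, we have $\lambda_l\ge0$ and $\sum_i(\lambda_i-\lambda_{i+1})\rk V_i=n$. Take for $V'$ a $V_i$ of largest slope.
\end{proof}

The next step eliminates $W$. It uses no semistability of the bundle $W$.

\begin{prop}\label{eliminate}
Let $S\subset V\otimes W$ be a subsheaf of rank $s>0$, and let $w=\rk W$. Suppose that $d(A)\le(s/w)\dim A$ for all $A\subset W_\Kb$. Then there are $e\ge0$ and a nonzero subbundle $V'\subset F^{e*}V$, with $V'_\Kb$ stable under $\Gamma_S$, such that
\[
\mu(S)\le p^{-e}\mu(V')+\mu(W).
\]
\end{prop}

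\begin{proof}
Let $\xi\in\wedge^s(V_\Kb\otimes W_\Kb)$ be a Pl\"ucker vector of $S$. A one-parameter subgroup of $SL(W_\Kb)$ filters $W_\Kb$ by the subspaces $W^{\ge i}$ of weight at least $i$. The lowest weight occurring in $\xi$ is
\[
\sum_i i\,\big(d(W^{\ge i})-d(W^{\ge i+1})\big)\ \le\ \frac sw\sum_i i\,\dim(W^{\ge i}/W^{\ge i+1})=0.
\]
The inequality follows from the hypothesis by summation by parts. By the Hilbert--Mumford criterion and geometric reductivity \cite{MFK}, some $SL(W_\Kb)$-invariant form of degree $N>0$ is nonzero at $\xi$.

Let $R$ be the dual of the space of $SL_w$-invariant forms of degree $N$ on $\wedge^s(k^r\otimes k^w)$, where $r=\rk V$. It is a $GL_r$-module of degree $Ns$. The group $GL_w$ acts on it by $\det^{Ns/w}$. Evaluation of forms is a $GL_r\times GL_w$-equivariant map
\[
\wedge^s(k^r\otimes k^w)\longrightarrow R,
\]
homogeneous of degree $N$ and nonzero at $\xi$. Twist it by the frame bundles of $V$ and $W$, and apply it to $\det S\to\wedge^s(V\otimes W)$. This gives a nonzero map
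\[
M:=(\det S)^{\otimes N}\otimes(\det W)^{\otimes(-Ns/w)}\longrightarrow R(V).
\]
By equivariance, $g_1$ preserves the line $M_\Kb$ for every $(g_1,g_2)\in\Gamma_S$. Since $\deg M=Ns\,(\mu(S)-\mu(W))$, Lemma \ref{line} finishes the proof.
\end{proof}

\begin{thm}\label{key}
Let $V,W$ be any vector bundles, and let $S\subset V\otimes W$ be a nonzero subbundle. There are $e\ge0$ and nonzero subbundles $V'\subset F^{e*}V$ and $W'\subset W$ such that
\[
\mu(S)\le p^{-e}\mu(V')+\mu(W').
\]
Moreover $V'_\Kb$ and $W'_\Kb$ are stable under $\Gamma_S$, and $W'$ is a term of the density filtration of $S$.
\end{thm}

\begin{proof}
By Proposition \ref{density}(2), the density filtration is a filtration of $W$ by subbundles $W_j$ on $X$ itself. Let $S^j\subset V\otimes W^j$ now denote the image of the sheaf $S\cap(V\otimes W_j)$. Then $\deg S=\sum\deg S^j$.

By \eqref{balanced}, Proposition \ref{eliminate} applies to each nonzero $S^j$. The group $\Gamma_S$ preserves the filtration, so it maps to $\Gamma_{S^j}$ without changing its action on $V_\Kb$. The resulting subbundles of Frobenius pull-backs of $V$ are therefore $\Gamma_S$-stable. Let $V'\subset F^{e*}V$ be one of them for which $\nu=p^{-e}\mu(V')$ is largest. With $\sigma_{m+1}=0$ we obtain
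\[
\deg S\le\nu\rk S+\sum_j\sigma_j\deg W^j=\nu\rk S+\sum_j(\sigma_j-\sigma_{j+1})\deg W_j .
\]
The numbers $\sigma_j-\sigma_{j+1}$ are nonnegative, and $\sum_j(\sigma_j-\sigma_{j+1})\rk W_j=\rk S$. Take for $W'$ a $W_j$ of largest slope.
\end{proof}

\begin{say}\label{proofA}{\bf Proof of Theorem \ref{A}.}
Apply Theorem \ref{key} to a nonzero $\psi$-stable subbundle $S$. By Proposition \ref{density}(3), $W'$ is $\varphi$-stable, so $\mu(W')\le\mm(W,\varphi)$. Since $p^{-e}\mu(V')\le\Lm(V)$, this proves (1).

Under the hypotheses of (2), Lemma \ref{integrate} shows that $V'$ is stable under $F^{e*}\theta$. Hence $p^{-e}\mu(V')\le\Lm(V,\theta)$. \qed
\end{say}

\begin{cor}\label{cors}\
\begin{enumerate}
\item Let $(V_i,\theta_i)$, $1\le i\le n$, be strongly semistable and nilpotent, and let $(W,\varphi)$ be semistable. If $\sum\ell(\theta_i)+\ell(\varphi)<p$, the tensor product of all these pairs is semistable.
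\item Let $(V,\theta)$ be semistable and as in Example \ref{regular}. Its product with a semistable pair $(W,\varphi)$ of any rank is semistable if $\rk V+\ell(\varphi)\le p$.
\item Let $(V,\nabla)$ be a connection on a strongly semistable bundle. Its product with any semistable connection is a semistable connection.
\end{enumerate}
\end{cor}

\begin{proof}
The level of a product is at most the sum of the levels, so (1) follows from Theorem \ref{A}(2) by induction. In (2) the pair $(V,\theta)$ is strongly semistable. The operators $\theta_u$ commute with a regular nilpotent, so their semisimple parts are scalars. Scalars play no role in the proof of Lemma \ref{integrate}, and $\ell(\theta)=\rk V-1$. So the proof of Theorem \ref{A}(2) applies. For (3), repeat the proof of Theorem \ref{A}(1), using Proposition \ref{density}(3) for connections.
\end{proof}

\section{The hypotheses are necessary}

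\begin{lem}\label{powers}
All tensor powers of a Hitchin pair, or of a connection, are semistable if and only if the underlying bundle $V$ is strongly semistable.
\end{lem}

\begin{proof}
If $V$ is strongly semistable, its tensor powers are semistable bundles, by \cite{RR} or Theorem \ref{A}.

Conversely, let $q=p^e$ with $e\ge1$. We have $V^{\otimes q}\twoheadrightarrow\Sym^qV\supset F^{e*}V$, where the last bundle is spanned by the $q$-th powers. All three have the same slope. So $F^{e*}V$ is semistable for the induced structure.

A Higgs field induces the zero field on $F^{e*}V$, so this bundle is semistable. A connection induces the canonical connection on $F^*(F^{(e-1)*}V)$. The pull-back of any subbundle of $F^{(e-1)*}V$ is horizontal, so $F^{(e-1)*}V$ is semistable.
\end{proof}

\begin{say}\label{proofB}{\bf Proof of Theorem \ref{B}.}
(1) The zero field is nilpotent of level $0$. So the supremum is at most $\Lm(V,\theta)$, by Theorem \ref{A}(2).

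For the reverse inequality take $W=F^e_*\co_X$. It is semistable, because $F_*$ preserves semistability on a curve of genus at least two \cite{MP}. The projection formula identifies $(V\otimes W,\theta\otimes1)$ with the direct image of $(F^{e*}V,F^{e*}\theta)$. So an $F^{e*}\theta$-stable subbundle $V'$ gives a stable subbundle $F^e_*V'\subset V\otimes W$. Direct image preserves Euler characteristics, whence
\[
\mu(F^e_*V')-\mu(W)=p^{-e}\mu(V').
\]
Now take the supremum over $e$ and $V'$.

(2) If $V$ is strongly semistable, apply Theorem \ref{A}(1). Conversely, the stated property makes every tensor power of $(V,\theta)$ semistable, and Lemma \ref{powers} applies. \qed
\end{say}

In the two examples below, $g\ge2$ and $\mfu=\Omega_X$.

\begin{ex}[The bound on the levels]\label{ex1}
Let $V_a=\bigoplus_{i=0}^a\Omega_X^{-i}$. Give it the field that identifies $\Omega_X^{-i}$ with $\Omega_X^{-i-1}\otimes\Omega_X$ for $i<a$, and kills the last summand. This pair is nilpotent of level $a$. It is semistable, hence strongly semistable by Example \ref{regular}.

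Let $a,b\ge1$ with $a+b=p$. Locally $V_a\otimes V_b$ is $\co_X[x,y]/(x^{a+1},y^{b+1})$, and its field is multiplication by $x+y$. Here $(x+y)^p=0$ and $(x+y)^{p-1}\ne0$. So the summand $\co_X$ generates a subpair isomorphic to $V_{p-1}$. Its slope is $-(p-1)(g-1)$, which exceeds $\mu(V_a\otimes V_b)=-p(g-1)$.
\end{ex}

\begin{ex}[One field must be nilpotent]\label{ex2}
Let $p$ be odd. Give $V=\Omega_X^{1/2}\oplus\Omega_X^{-1/2}$ the field $\left(\begin{smallmatrix}0&\omega\\1&0\end{smallmatrix}\right)$, where $\omega$ is a quadratic differential with a simple zero. No eigenline is defined over any $K_e$, so the pair is strongly semistable.

Let $W=\Sym^{p-1}V$. For $\omega=0$ this would be a twist of the semistable pair $V_{p-1}$. Replacing $\omega$ by $t^2\omega$ with $t\neq 0$ only changes the pair by an isomorphism and a scaling of the field. So $W$ is semistable, by openness of semistability.

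Both fields have distinct eigenvalues, so both have level $0$. But $V\otimes W$ is not semistable. Indeed its quotient $\Sym^pV$ has degree $0$, and contains the line bundle $F^*\Omega_X^{1/2}$, of positive degree, on which the field vanishes.
\end{ex}

\section{Tannakian categories}

By Lemma \ref{powers}, no class of semistable Hitchin pairs closed under tensor products contains the uniformizing pair. The reason is that the $p$-th tensor power forgets the field on $F^*V$. Divided powers retain it.

\begin{say}\label{pd}{\bf Divided powers.}
A \emph{divided power Hitchin pair} is a vector bundle $V$ with a linear action $\rho$ of the vector group $\Spec_X\Sym\mfu$ (compare \cite{OV}). The linear term of the coaction $V\to V\otimes\Sym\mfu$ is a Higgs field. Subpairs, duals, tensor products and Frobenius pull-backs are those of representations. The numbers $\mm$ and $\Lm$ are defined as before. The group is smooth, so a subbundle is a subpair exactly when its fibre over $\Kb$ is preserved by all $\rho(u)$, $u\in\mfu^*_\Kb$.

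Suppose $(V,\theta)$ is nilpotent of order at most $p$, meaning that all products of $p$ operators $\theta_u$ vanish. Then $\rho(u)=\exp\theta_u$ is such an action. This construction is fully faithful, does not change the subpairs, and commutes with Frobenius pull-back. It applies to the uniformizing pair for every $p$.
\end{say}

\begin{thm}\label{pdthm}
For all divided power Hitchin pairs $(V,\rho)$ and $(W,\tau)$,
\[
\mm(V\otimes W,\rho\otimes\tau)\le\Lm(V,\rho)+\mm(W,\tau).
\]
A pair is strongly semistable if and only if all its tensor powers are semistable. The strongly semistable pairs of degree $0$ form a neutral Tannakian category over $k$.
\end{thm}

\begin{proof}
If $S$ is a subpair of the product, then $\Gamma_S$ contains all $(\rho(u),\tau(u))$. So the subbundles $V'$ and $W'$ of Theorem \ref{key} are subpairs, which proves the inequality. Applying it to all Frobenius pull-backs shows that strongly semistable pairs are closed under tensor products.

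Conversely, suppose that $V^{\otimes p^e}$ is semistable. Then so is its subquotient $F^{e*}V$, as in Lemma \ref{powers}. The vector group acts on this subquotient through its relative Frobenius, which is surjective on $\Kb$-points. So its subpairs are those of $(F^{e*}V,F^{e*}\rho)$.

A morphism between strongly semistable pairs of degree $0$ has kernel, image and cokernel locally free of degree $0$. These commute with Frobenius pull-back, so they are strongly semistable. The category is thus abelian. It is closed under duals and tensor products, and the unit has endomorphism ring $k$. The fibre at a point of $X$ is an exact faithful tensor functor.
\end{proof}

In particular every strongly semistable Hitchin pair of degree $0$ that is nilpotent of order at most $p$ has a monodromy group scheme, with no restriction on its rank.

\begin{say}{\bf Higgs bundles and connections.}
We return to ordinary fields. Let $\mathrm{Dol}(X)$ and $\mathrm{dR}(X)$ be the categories of Higgs bundles and of connections whose underlying bundle is numerically flat. Both are neutral Tannakian and closed under extensions. By Lemma \ref{powers}, they are the largest classes of semistable objects of degree $0$ closed under tensor products. Over $\mathbb C$, the categories of semistable Higgs bundles of degree $0$ and of connections are tensor equivalent \cite{S}. In characteristic $p$, the Cartier transform of \cite{OV} gives a correspondence for nilpotent objects of small order.
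\end{say}

\begin{thm}\label{nogo}
Let $g\ge2$ and let $X'$ be any smooth projective curve over $k$. There is no $k$-linear symmetric tensor equivalence between $\mathrm{Dol}(X)$ and $\mathrm{dR}(X')$.
\end{thm}

\begin{proof}
For an object $M$ of either category, let $\Fr M$ be the image of the natural map from the invariants of the symmetric group in $M^{\otimes p}$ to its coinvariants. Let $E$ be the bundle underlying $M$. Then $\Fr M$ is $F^*E$, with the zero field or with the canonical connection. The functor $\Fr$ is exact and commutes with every symmetric tensor equivalence.

Let $Z(M)\subset\Ext^1(\mathbf 1,M)$ consist of the extensions that are split by $\Fr$, and put
\[
\kappa(M)=\dim Z(M)-\dim\Hom(\mathbf 1,M).
\]
An equivalence preserves $\kappa$. It also preserves the invertible objects, which are those of rank one. We show that $\kappa$ is constant on these in one category and not in the other.

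Let $M=(L,\nabla)$ have rank one in $\mathrm{dR}(X')$. By Cartier descent, $\Fr$ splits an extension exactly when the underlying extension of bundles splits. So $Z(M)$ is the cokernel of $\nabla:H^0(L)\to H^0(L\otimes\Omega_{X'})$, whose kernel is $\Hom(\mathbf 1,M)$. Hence
\[
\kappa(M)=h^0(L\otimes\Omega_{X'})-h^0(L)=g(X')-1 .
\]

Now let $M=(L,0)$ have rank one in $\mathrm{Dol}(X)$, with $L^p$ nontrivial. Then $\Ext^1(\mathbf 1,M)=H^1(L)\oplus H^0(L\otimes\Omega_X)$. The subspace $Z(M)$ is the sum of $H^0(L\otimes\Omega_X)$ and the kernel of $F^*:H^1(L)\to H^1(L^p)$. Put $B=F_*\co_X/\co_X$. The sequence
\[
0\to L\to F_*L^p\to B\otimes L\to0
\]
identifies this kernel with $H^0(B\otimes L)$. Hence
\[
\kappa(M)=g-1+h^0(B\otimes L).
\]
By Raynaud \cite[Th\'eor\`eme 4.1.1]{Ra}, the $L$ with $h^0(B\otimes L)\ne0$ form a divisor in the Jacobian, algebraically equivalent to $(p-1)\Theta$. As $g\ge2$, this divisor and its complement are both infinite. So both contain points with $L^p$ nontrivial, and $\kappa$ is not constant.
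\end{proof}

\section{Nef bundles and Nori's group scheme}

Recall that a bundle is \emph{essentially finite} if it becomes trivial on a torsor under a finite group scheme. These bundles are the representations of Nori's fundamental group scheme \cite{N}. By \cite{BdS}, they are exactly the bundles that become trivial under some surjective morphism from a smooth projective curve.

Two consequences will be used. First, $E$ is essentially finite if $F^*E$ is. Second, essentially finite bundles are closed under extensions, because a class in $H^1(C,\co_C)$ on a curve $C$ is killed by Artin--Schreier and Frobenius covers. Numerically flat bundles clearly have both properties as well.

\begin{prop}\label{root}
Let $g\ge1$. Let $E,W$ be vector bundles on $X$, with $W=0$ allowed, and let $q:E\to F^*W$ be surjective. There is a vector bundle $E_1$ with a surjection $E_1\to W$, such that $F^*E_1$ is an iterated extension of $p$ copies of $E$.
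\end{prop}

\begin{proof}
{\it A factorization of Frobenius.}
If Frobenius has a kernel on $H^1(X,\co_X)$, there is a nontrivial $\alpha_p$-torsor on $X$. Otherwise the Jacobian is ordinary, and a line bundle of order $p$ gives a nontrivial $\mu_p$-torsor. Let $f:Y\to X$ be such a torsor, with group $G$.

The torsor has no rational section, since $X$ is normal and $f$ is finite. Its generic fibre is given by an equation $z^p=c$, so it is $\Spec K_1$. Thus $Y$ is an integral curve. Its normalization is a homeomorphism $\nu:X\to Y$ with $f\circ\nu=F$.

{\it Descent to $Y$.}
Choose an open set $U\subset Y$ containing the singular points, such that on $\nu^{-1}U$ the map $q$ splits and its kernel is free, say of rank $n$. On $\nu^{-1}U$ we then have
\[
E\simeq\nu^*\big(f^*W|_U\oplus\co_U^{\oplus n}\big),
\]
with $q$ as the first projection. Over the smooth locus of $Y$ the map $\nu$ is an isomorphism, and we regard $E$ as a bundle there. Glue it to $f^*W|_U\oplus\co_U^{\oplus n}$ by the displayed isomorphism. This gives a vector bundle $E_Y$ on $Y$, with $\nu^*E_Y\simeq E$ and a surjection $E_Y\to f^*W$.

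{\it Direct image.}
Put $E_1=f_*E_Y$. It surjects onto $W\otimes f_*\co_Y$. The regular representation of $G$ has a trivial quotient, so $f_*\co_Y$ surjects onto $\co_X$. Hence $E_1$ surjects onto $W$.

Finally $Y\times_XY\simeq Y\times\Spec k[t]/(t^p)$, where $t$ generates the ideal of the diagonal. By flat base change, the powers of $t$ filter $f^*f_*E_Y$ with $p$ quotients isomorphic to $E_Y$. These are locally free, so applying $\nu^*$ gives the required filtration of $F^*E_1$.
\end{proof}

\begin{say}\label{proofD}{\bf Proof of Theorem \ref{Dthm}.}
A numerically flat bundle is nef, and so are its quotients. On $\mathbb P^1$ nef bundles are globally generated, so assume $g\ge1$.

Let $W$ be nef. By \cite[Theorem 2.7]{L}, for large $e$ the Harder--Narasimhan factors of $F^{e*}W$ are strongly semistable. Their slopes are nonnegative. Increase $e$ until the nonzero slopes, and the gaps between slopes, exceed $2g-1$. The filtration then splits, and the factors of positive slope are globally generated. So $F^{e*}W$ is a quotient of $\co_X^{\oplus n}\oplus W_0$, where $W_0$ is the factor of slope $0$. This factor is numerically flat, and it is zero if $W$ is ample.

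Now apply Proposition \ref{root} $e$ times. At each step, $E_1$ is numerically flat if $E$ is, and essentially finite if $E$ is. \qed
\end{say}

\begin{cor}
Let $g\ge1$. An object of $\mathrm{Dol}(X)$ has zero Higgs field if and only if it is a quotient of $\Fr M$ for some object $M$. So the subcategory $\theta=0$ is determined by the tensor category alone.
\end{cor}

\begin{proof}
The field of $\Fr M$ is zero. Conversely, let $E$ be numerically flat. Proposition \ref{root} with $W=0$ makes $E$ a quotient of $F^*E_1$, with $E_1$ numerically flat.
\end{proof}

\begin{rem}[Higher dimensions]
Theorems \ref{A} and \ref{key} and Corollary \ref{cors} hold for slope semistability of torsion free sheaves on a smooth polarized variety of any dimension, with tensor products taken modulo torsion. Two changes are needed. In Proposition \ref{density}(2) one uses all derivations of $K_e$, whose common kernel is $K_{e-1}$. In Section 4 one works on an open set, with complement of codimension at least two, on which the finitely many sheaves involved are locally free. A nonzero map of line bundles on such an open set gives the same inequality of degrees.
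\end{rem}

\end{document}
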